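\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\projdim}{proj\,dim}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Persistence of minimum depth]{Persistence of minimum depth for squarefree powers of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g_G(k)=\depth(S/I(G)^{[k]})-(2k-1)$ be the normalized depth function of the edge ideal of a graph $G$. Erey, Herzog, Hibi and Saeedi Madani showed that $g_G(1)=0$ forces $g_G$ to vanish identically, and conjectured that $g_G$ is nonincreasing. We prove that $g_G(k)=0$ implies $g_G(k+1)=0$ for every graph and every $k$, and that $g_G(2)\le g_G(1)$ for every graph. We also prove the conjecture for cochordal, chordal and whiskered graphs. For the last two classes we give a formula for $g_G$ in terms of dominating sets.
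\end{abstract}

\maketitle

\section*{Introduction}

Let $S=K[x_1,\ldots,x_n]$ be a polynomial ring over a field $K$. For a graded ideal $I$, the function $\depth(S/I^k)$ is eventually constant by Brodmann \cite{B}, but in general it is not monotone. For edge ideals it was recently shown to be nonincreasing by Wang and Lu \cite{WL}. This paper deals with the corresponding question for squarefree powers.

Let $G$ be a finite simple graph on $V=[n]$ with no isolated vertices and with matching number $\nu(G)$. The $k$th \emph{squarefree power} $I(G)^{[k]}$ of its edge ideal is generated by the monomials $\prod_{v\in V(M)}x_v$, where $M$ is a matching with $k$ edges. Erey, Herzog, Hibi and Saeedi Madani \cite{EHHS} introduced the \emph{normalized depth function}
\[
g_G(k)=\depth(S/I(G)^{[k]})-(2k-1),\qquad 1\le k\le \nu(G).
\]
It is nonnegative, and $I(G)^{[k]}$ is said to have \emph{minimum depth} if $g_G(k)=0$. They defined such a function for every squarefree monomial ideal and conjectured that it is nonincreasing. Seyed Fakhari \cite{SF} disproved this with ideals generated in degree three, leaving the following case open.

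\begin{conjecture}
For every graph $G$, the function $g_G$ is nonincreasing.
\end{conjecture}

This is known for forests \cite{CFL}, for cochordal graphs with $g_G(1)=1$ \cite{FHH}, for whiskered cycles \cite{GS}, and for wheels and some other cones \cite{WS}. For arbitrary graphs, the main result of \cite{EHHS} says that if $g_G(1)=0$, that is, if the complement of $G$ is disconnected, then $g_G(k)=0$ for all $k$. It is pointed out there that the conjecture would give the same conclusion starting from any power. Our main result proves this (Theorem~\ref{main}).

\begin{theorem}
Let $1\le k<\nu(G)$. If $g_G(k)=0$, then $g_G(k+1)=0$.
\end{theorem}

As a consequence, $g_G(k+1)\le g_G(k)$ whenever $I(G)^{[k]}$ has a linear resolution. Hence the conjecture holds for all cochordal graphs (Corollary~\ref{linear}). We also settle its first step, which is the step that fails in the example of \cite{SF} (Theorem~\ref{first}).

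\begin{theorem}
If $\nu(G)\ge2$, then $g_G(2)\le g_G(1)$.
\end{theorem}

The proofs use two numbers attached to a set $D\subseteq V$. For a connected graph $H$, let $2m(H)+1$ be the largest order of a factor-critical graph obtained from $H$ by contracting edges. Extend $m$ additively over connected components. If $G[D]$ has $c(D)$ components, put
\[
\sigma(D)=|D|-m(G[D]),\qquad \mu(D)=\sigma(D)-c(D).
\]
By a theorem of Frank \cite{Fr}, $\mu(D)$ is the largest size of a join in $G[D]$. This number also governs the depth of ordinary powers \cite{WL}.

Call a graph \emph{whiskered} if it arises by attaching at least one leaf to every vertex of some graph. We obtain the following formula (Theorem~\ref{formula} and Corollary~\ref{classes}).

\begin{theorem}
If $G$ is chordal or whiskered, then $g_G(k)=\max\{0,s_k-k\}$, where
\[
s_k=\min\{\sigma(D): D \text{ is a dominating set of } G,\ \mu(D)\le k-1\}.
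\]
In particular, $g_G$ decreases strictly until it reaches zero.
\end{theorem}

For graphs with one whisker at each vertex, Ghosh and Selvaraja \cite{GS} had expressed the depth through the homology of auxiliary complexes, and they expected $g_G$ to be nonincreasing. The formula also gives the values of $g_G$ for multiple whiskered complete graphs, which were asked for in \cite{EHHS}.

We do not settle the conjecture in full. What remains is the following.

\begin{problem}
Decide whether $g_G(k+1)\le g_G(k)$ for an arbitrary graph $G$ when $k\ge2$ and $g_G(k)>0$.
\end{problem}

Depth does not change under field extension, so we assume throughout that $K$ is infinite. The graph $G$ has no isolated vertices, but the definitions, the lemmas of Section~\ref{sec2}, and Lemmas~\ref{pieces} and~\ref{star} apply to any graph. We write $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$, and $N[U]=U\cup N(U)$. For $X\subseteq V$ we set $\nu(X)=\nu(G[X])$ and $\df X=|X|-2\nu(X)$, and we call $X$ \emph{matchable} if $\df X=0$. The ideal $I(G)^{[k]}$ is the Stanley--Reisner ideal of
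\[
\Gamma_k(G)=\{X\subseteq V:\nu(X)<k\},
\]
and $\Gamma_1(G)$ is the independence complex $\Ind G$. For a simplicial complex $\Delta$ on $V$, put $h^j(\Delta)=\tilde H^{j-1}(\Delta;K)$ and $\depth\Delta=\depth K[\Delta]$. Hochster's formulas \cite{HH} give
\begin{equation}\label{hoch}
\begin{aligned}
\depth\Delta&=\min\{|F|+j: h^j(\lk_\Delta F)\ne0\}\\
&=\min\{|V\setminus W|+j: h^j(\Delta_W)\neq0\}.
\end{aligned}
\end{equation}

\section{Dominating sets which force minimum depth}\label{sec1}

In this section we restate minimum depth in the exterior algebra. We then show that a dominating set $D$ forces minimum depth for all $k\ge\sigma(D)$.

Let $\Lambda$ be the exterior algebra on the basis $e_v$, $v\in V$, with monomials $e_X$ for $X\subseteq V$. The \emph{support} of an element of $\Lambda$ is the family of sets $X$ for which $e_X$ occurs in it. Let $\iota_v$ be contraction with the dual basis vector of $e_v$, and put
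\[
\eps=\sum_v e_v,\qquad \partial=\sum_v\iota_v.
\]
A \emph{$k$-cocycle} of $G$ is a nonzero $\omega\in\Lambda^{2k}$, supported on matchable sets, with $\eps\wedge\omega=0$. A graph with a $k$-cocycle has no isolated vertices.

\begin{Lemma}\label{cocycle}
Let $W\subseteq V$ with $|W|=2k+i$. Then $\beta_{i,W}(I(G)^{[k]})\neq0$ if and only if $G[W]$ has a $k$-cocycle. In particular, $g_G(k)=0$ if and only if $G$ has a $k$-cocycle.
\end{Lemma}

\begin{proof}
The Betti number equals $\dim h^{2k-1}(\Gamma_k(G[W]))$. The cochain complex of $\Gamma_k(G[W])$ is the quotient of the acyclic complex $(\bigwedge K^W,\eps\wedge)$ by the span of the $e_X$ with $\nu(X)\ge k$. This span starts in degree $2k$, with the matchable sets. The last claim is the case $W=V$; see \cite[Proposition 2.1]{EHHS}.
\end{proof}

An \emph{edge form} of a graph $H$ is a linear combination $\theta$ of the elements $e_u\wedge e_v$ with $\{u,v\}\in E(H)$. Its divided power $\theta^{(j)}$ has the principal $2j\times2j$ Pfaffians of $\theta$ as coefficients. Thus $\theta^{(j)}$ is supported on matchable sets, it is nonzero exactly when $\theta$ has rank at least $2j$, and
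\begin{equation}\label{leibniz}
\partial\theta^{(j+1)}=\partial\theta\wedge\theta^{(j)}.
\end{equation}
We call $\theta$ a \emph{circulation} if $\partial\theta=0$.

In the next lemma, the equivalence of (ii) and (iii) is essentially \cite[Theorem 3.2]{WL}, and the contraction step is taken from there. Divided powers of the circulation along one cycle were used in \cite[Lemma 6.5]{GS}.

\begin{Lemma}\label{circ}
For a connected graph $H$ and $j\ge0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $H$ has a circulation of rank at least $2j$.
\item[(ii)] There is a nonzero $z\in\Lambda^{2j}$, supported on matchable sets, with $\partial z=0$.
\item[(iii)] $H$ can be contracted to a factor-critical graph on $2j+1$ vertices.
\end{enumerate}
Hence, for any graph $H$, the largest rank of a circulation is $2m(H)$.
\end{Lemma}

\begin{proof}
For (i)$\Rightarrow$(ii), take $z=\theta^{(j)}$.

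(ii)$\Rightarrow$(iii): Let $H$ have $p$ vertices. Then $z\in\bigwedge^{2j}V_0$, where $V_0=\ker\partial\cap\Lambda^1$ has dimension $p-1$. If $p=2j+1$, then $z$ is a multiple of $\partial e_{V(H)}$, so $H$ is factor-critical. Otherwise $V_0\wedge z\ne0$. As $H$ is connected, $(e_u-e_v)\wedge z\neq0$ for some edge $\{u,v\}$. Then $z$ stays nonzero modulo $e_u-e_v$, and its image satisfies (ii) for the contraction $H/uv$. Now use induction on $p$.

(iii)$\Rightarrow$(i): A generic edge form $\theta$ of a factor-critical graph on $2j+1$ vertices has rank $2j$. Its kernel is spanned by the vector $b$ of signed maximal Pfaffians, which has no zero entry. Replacing each coefficient $\theta_{uv}$ by $b_ub_v\theta_{uv}$ gives a circulation of rank $2j$.

It remains to undo the contractions. Lift a circulation of $H/uv$ to an edge form $\theta$ of $H$. Then $\partial\theta$ is a multiple of $e_u-e_v$, so adding a multiple of $e_u\wedge e_v$ makes $\theta$ a circulation. It still maps to the given one, so its rank is at least as large.
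\end{proof}

It follows that $m(G[D])$ does not decrease when $D$ grows. Therefore
\begin{equation}\label{subadd}
\sigma(D\cup D')\le\sigma(D)+|D'|.
\end{equation}

\begin{Theorem}\label{dominating}
Let $D$ be a dominating set of $G$. Then $g_G(k)=0$ for all $k$ with $\sigma(D)\le k\le\nu(G)$.
\end{Theorem}

\begin{proof}
Put $m=m(G[D])$ and $\nu=\nu(G)$. Let $\theta_0$ be a circulation of $G[D]$ of rank $2m$. Every vertex lies on an edge that meets $D$. So there is an edge form $\lambda$, involving only such edges, for which $\partial\lambda=\sum c_ve_v$ with all $c_v\ne0$. Let $\rho$ be an edge form of rank $2\nu$, and consider
\[
\theta=\theta_0+s\lambda+s^2\rho
\]
over $K[[s]]$. It has rank $2\nu$, because the leading coefficient of the polynomial $\theta^{(\nu)}$ is $\rho^{(\nu)}$. By the normal form of alternating matrices over a discrete valuation ring,
\[
\theta=\sum_{i=1}^{\nu}s^{a_i}f_{2i-1}\wedge f_{2i},\qquad 0\le a_1\le\dots\le a_\nu,
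\]
for a basis $f_1,\ldots,f_n$ of $K[[s]]^V$. The $s$-adic order of $\theta^{(j)}$ is $o_j=a_1+\dots+a_j$, and $a_i=0$ exactly for $i\le m$.

We have $\theta_0^{(i)}\wedge\lambda^{(i')}=0$ whenever $2i+i'>|D|$. Expanding $\theta^{(j)}$ therefore gives $o_j\ge2j-|D|$. If $a_j=1$, then $j-m=o_j\ge2j-|D|$, that is, $j\le\sigma(D)$. Since also $m\le\sigma(D)$, we get $a_j\ge2$ for all $j>\sigma(D)$.

Now let $\sigma(D)\le k\le\nu$, and let $\omega\neq0$ be the coefficient of $s^{o_k}$ in $\theta^{(k)}$. By the above, $\theta^{(k+1)}$ is divisible by $s^{o_k+2}$. Since $\partial\theta=s\,\partial\lambda+s^2\partial\rho$, the coefficient of $s^{o_k+1}$ in \eqref{leibniz} gives $\partial\lambda\wedge\omega=0$. The substitution $e_v\mapsto e_v/c_v$ turns $\omega$ into a $k$-cocycle.
\end{proof}

A clique on $2k-1$ vertices has $\sigma=k$, so this extends \cite[Theorem 2.7]{EHHS}. The domination number of $G$ is at most $\nu(G)$, so it also recovers the equality $g_G(\nu(G))=0$ of \cite[Corollary 3.5]{EHHS}.

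\section{Persistence of minimum depth}\label{sec2}

In this section we prove the main theorem. Multiplying a $k$-cocycle by an edge gives a $(k+1)$-cocycle, unless all sets in its support are vertex covers. In that case we extract a dominating set from the cocycle and apply Theorem~\ref{dominating}.

Adding or removing a vertex changes $\df X$ by $\pm1$. Let $\bar e_v$ and $\bar\iota_v$ be the parts of the operators $e_v\wedge$ and $\iota_v$ that raise it. So $\bar e_v$ adds $v$ if this preserves $\nu(X)$, and $\bar\iota_v$ removes $v$ if this lowers $\nu(X)$; otherwise they give zero. The parts of the Clifford relations that raise $\df$ by two show that these operators anticommute and square to zero.

Let $R(G)$ be the space $\Lambda$ with the differential $\delta=\sum_v\bar e_v$. We say that $e_X$ has \emph{level} $\nu(X)$ and \emph{weight} $|X|-\nu(X)$. The part of level $r$ is the cochain complex of the pair $(\Gamma_{r+1}(G),\Gamma_r(G))$.

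We enlarge $R(G)$ by a standard construction of Koszul duality (compare \cite{EFS}). Let $\Lambda'$ be a second exterior algebra, with generators $u_v$ and contractions $\kappa_v$. Put
\[
C(G)=\Lambda'\otimes K[y_v:v\in V]\otimes R(G),\qquad d=\delta+\sum_vy_v(\bar\iota_v+\kappa_v),
\]
with the usual sign rule. The basis element $[A,\ba,X]=u_A\otimes y^{\ba}\otimes e_X$ has
\[
\text{level } |A|+|\ba|+\nu(X),\qquad \text{weight } |\ba|+|X|-\nu(X),
\]
and \emph{body} $T=X\cup\supp\ba$. The differential preserves the level and raises the weight by one. Each level is finite-dimensional. In passing from a basis element to a term of its differential, $A$ can only shrink, while $T$, $A\cup T$ and $A\cup\supp\ba$ can only grow.

Let $\pi\colon C(G)\to R(G)$ be the chain map that sets all $u_v$ and $y_v$ to zero.

\begin{Lemma}\label{koszul}
The map $\pi$ is a quasi-isomorphism. It has a right inverse chain map $\phi$ with $(\bar\iota_v+\kappa_v)\phi=0$ for all $v$, of the form
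\[
\phi(e_X)=\sum_A\pm[A,0,X\setminus A],
\]
where $A$ runs over the subsets of $X$ with $\nu(X\setminus A)=\nu(X)-|A|$.
\end{Lemma}

\begin{proof}
The automorphism $\Phi=\prod_v(1-u_v\bar\iota_v)$ commutes with $\delta$ and satisfies $(\bar\iota_v+\kappa_v)\Phi=\Phi\kappa_v$. It therefore identifies $C(G)$ with the tensor product of $R(G)$ and the Koszul complex of the $y_v$. Let $\phi$ be the restriction of $\Phi$ to $R(G)$.
\end{proof}

For $D\subseteq V$, let $\Omega(D)$ be the subquotient of $C(G)$ spanned by the $[\emptyset,\ba,X]$ with body $D$. The next lemma controls its cohomology. It is a form of \cite[Lemma 3.1 and Theorem 3.2]{WL}, where the vanishing is deduced from results on complementary edge ideals. We give a direct proof.

\begin{Lemma}\label{secant}
Let $H$ be connected and $\bar\partial=\sum_v\bar\iota_v$. Grade $R(H)$ by the pair $(\nu(X),\df X)$. The homology of $\bar\partial$ vanishes in bidegree $(j,i)$ if $i\ge2$ or $j>m(H)$. It is nonzero in bidegree $(m(H),1)$.
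\end{Lemma}

\begin{proof}
Order the vertices $v_1,v_2,\ldots$ so that each one after the first has an earlier neighbor. For $Z=\{v_1,\ldots,v_p\}$ and $Y$ disjoint from $Z$, let $Q(Y,Z)$ be spanned by the $e_X$ with $Y\subseteq X\subseteq Y\cup Z$, with differential $\sum_{v\in Z}\bar\iota_v$. Let $q$ be the least value of $\df X$ on these sets, and call the sets attaining it \emph{optimal}. We show by induction on $p$ that the homology of $Q(Y,Z)$ lies in $\df\le q+1$. This is clear for $p=1$, so let $p\ge2$.

Suppose first that some $u\in Z$ lies in every optimal set. We claim that, for $Y\cup\{u\}\subseteq X\subseteq Y\cup Z$, every maximum matching of $H[X]$ covers $u$. Suppose that a maximum matching $M_1$ does not. Note that $q$ is the least number of vertices of $Y$ missed by a matching $M$ of $H[Y\cup Z]$. If $M$ attains this number, then $Y\cup V(M)$ is optimal, so $M$ covers $u$. Fix such a matching $M_0$, and let $P$ be the path in $M_0\triangle M_1$ starting at $u$. The matching $M_0\triangle P$ misses $u$, so it covers fewer vertices of $Y$ than $M_0$. Hence $P$ ends in a vertex of $Y$ missed by $M_1$. Then $P$ is an augmenting path for $M_1$ inside $X$, a contradiction. By the claim, $Q(Y,Z)$ is the mapping cone of the isomorphism $\bar\iota_u$, and so it is acyclic.

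Otherwise every vertex of $Z$ is avoided by some optimal set. Let $u\in Z$ be a neighbor of $v_p$, and let $X$ be an optimal set avoiding $u$. Either $v_p\in X$, or $X\cup\{u,v_p\}$ is optimal. So some optimal set contains $v_p$, and another avoids it. Thus the subcomplex $Q(Y,Z\setminus\{v_p\})$ and the quotient $Q(Y\cup\{v_p\},Z\setminus\{v_p\})$ both have least value $q$, and induction applies.

Taking $Y=\emptyset$ and $Z=V(H)$ gives the vanishing for $i\ge2$.

Write $\partial=\bar\partial+\partial'$, where $\partial'$ lowers $\df$. Then $\bar\partial\partial'=-\partial'\bar\partial$, and $\partial=\bar\partial$ on matchable sets. Let $j>m(H)$. By Lemma~\ref{circ}, there is no nonzero cycle of bidegree $(j,0)$. Let $z$ be a cycle of bidegree $(j,1)$. Then $\partial z=\partial'z$ is a cycle of bidegree $(j,0)$, so $\partial z=0$. Hence $z=\partial(e_v\wedge z)$ for any vertex $v$. Write $e_v\wedge z=z_0+z_2$ according to $\df$. Then $\bar\partial z_2=0$, so $z_2=\bar\partial z_1$ for some $z_1$, and $z=\bar\partial(z_0-\partial'z_1)$.

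Finally, take $z$ as in Lemma~\ref{circ}(ii) with $j=m(H)$. Since $\partial(e_v\wedge z)=z$, the element $e_v\wedge z$ is a $\bar\partial$-cycle of bidegree $(m(H),1)$. If it were equal to $\bar\partial z_0=\partial z_0$ with $z_0$ supported on matchable sets, then $z=\partial^2z_0=0$.
\end{proof}

\begin{Lemma}\label{omega}
\textup{(a)} The cohomology of $\Omega(D)$ lies in weights $\ge\sigma(D)$ and in levels $\ge\mu(D)$.

\textup{(b)} If $G[D]$ is connected, the cohomology vanishes when the weight exceeds the level by two or more. It is nonzero in level $\mu(D)$ and weight $\sigma(D)$.
\end{Lemma}

\begin{proof}
The complex $\Omega(D)$ is the tensor product of the complexes of the components of $G[D]$. So we may assume that $G[D]$ is connected. Now $\Omega(D)$ is a complex of free $K[y_v:v\in D]$-modules with basis
\[
b_X=\Big(\prod_{v\in D\setminus X}y_v\Big)e_X,\qquad X\subseteq D.
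\]
Modulo the variables it is $(R(G[D]),\bar\partial)$. The element $b_X$ has weight $|D|-\nu(X)$ and level $|D|-\nu(X)-\df X$, and each variable raises both by one.

Filter by the degree of the coefficients of the $b_X$ and apply Lemma~\ref{secant}. This gives the vanishing statements. In level $\mu(D)$ only the coefficients of degree zero contribute, and this gives the nonvanishing.
\end{proof}

The following proposition is the key step.

\begin{Proposition}\label{hall}
Suppose that a nonzero cohomology class of $R(G)$ of weight $k$ is represented by a cocycle $\omega$ supported on vertex covers of $G$. Then $G$ has a dominating set $D$ with $\sigma(D)\le k$.
\end{Proposition}

\begin{proof}
Consider a basis element $[A,\ba,X]$ with body $T$. Call $z\in T$ \emph{loose} if $z\notin A\cup\supp\ba$ and $N(z)\subseteq A\setminus T$. Let $F$ be the set of loose vertices, and put
\[
B=T\setminus F,\qquad A_0=A\setminus N[B].
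\]
Call the element \emph{admissible} if $A\cup T$ is a vertex cover and $G$ has a matching that joins each vertex of $A_0$ to a vertex of $F$. Let $C'$ be the span of the admissible elements.

\emph{$C'$ is a subcomplex.} Along $d$, the sets $A\cup T$ and $A\cup\supp\ba$ grow and $A\setminus T$ shrinks. So $B$ grows and $A_0$ shrinks. If a vertex remains in $A_0$, its partner in $F$ has not entered $B$, and hence is still loose.

\emph{$C'$ contains $\phi(\omega)$.} Let $[A,0,X\setminus A]$ be a term of $\phi(\omega)$. Then $A\cup T=X$ is a vertex cover. Since $\nu(X\setminus A)=\nu(X)-|A|$, a maximum matching of $G[X]$ matches $A$ into $T$. The partners of the vertices of $A_0$ do not lie in $B$, so they lie in $F$.

As $\pi\phi(\omega)=\omega$, it follows that $C'$ has cohomology in weight $k$. Filter $C'$ by the pair $(A,B)$. For some fixed $A$ and $B$, the corresponding subquotient $P$ has cohomology in weight $k$. Every edge at a loose vertex meets $A$, so $A\cup B$ is a vertex cover. Also $A\setminus T=A\setminus B$ on $P$.

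Suppose that some $z\in B\setminus A$ has $N(z)\subseteq A\setminus B$. Since $z$ is not loose, $a_z>0$ throughout $P$, and $z$ is isolated in the body. Then $P$ is the mapping cone of the isomorphism $\bar e_z$, which is impossible. So there is no such $z$. Put
\[
Z=\{z\in V\setminus(A\cup B):N(z)\subseteq A\setminus B\}.
\]
The vertices of $F$ lie in $Z$ and are isolated in the body. We obtain
\[
P\cong\Omega(B)\otimes P'.
\]
Here $P'$ is spanned by the $e_F$ for those $F\subseteq Z$ into which $A_0$ can be matched, $e_F$ has weight $|F|$, and the differential adds a vertex of $Z$.

These sets $F$ are the spanning sets of a transversal matroid of rank $|A_0|$ on $Z$. Passing to complements identifies $P'$ with the augmented chain complex of the independence complex of the dual matroid. That complex is pure and shellable \cite{Bj}, so $P'$ has cohomology only in weight $|A_0|$. Moreover, if some $z\in Z$ had no neighbor in $A_0$, the complex would be a cone and $P'$ would be acyclic. Hence $A_0$ dominates $Z$. By Lemma~\ref{omega}(a), $k\ge\sigma(B)+|A_0|$.

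Let $D=B\cup A_0$. Every vertex of $A$ lies in $A_0\cup N[B]$. A vertex outside the vertex cover $A\cup B$ has all its neighbors in $A\cup B$, so it has a neighbor in $B$ or belongs to $Z$. Thus $D$ is dominating, and $\sigma(D)\le k$ by \eqref{subadd}.
\end{proof}

\begin{Theorem}\label{main}
Let $1\le k<\nu(G)$. If $g_G(k)=0$, then $g_G(k+1)=0$.
\end{Theorem}

\begin{proof}
Let $\omega$ be a $k$-cocycle. If some set in its support is disjoint from an edge $\{u,v\}$, then $e_u\wedge e_v\wedge\omega$ is a $(k+1)$-cocycle, and we are done by Lemma~\ref{cocycle}.

Otherwise $\omega$ is supported on vertex covers. It is a cocycle of $R(G)$ of weight $k$. It is not a coboundary, since $\delta$ raises $\df$ and $\omega$ is supported on matchable sets. Proposition~\ref{hall} gives a dominating set $D$ with $\sigma(D)\le k$, and Theorem~\ref{dominating} gives $g_G(k+1)=0$.
\end{proof}

\begin{Corollary}\label{linear}
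Suppose that $\beta_{p,p+2k}(I(G)^{[k]})\ne0$ for $p=\projdim I(G)^{[k]}$; for instance, that $I(G)^{[k]}$ has a linear resolution. Then $g_G(l)\le g_G(k)$ for all $l$ with $k\le l\le\nu(G)$. In particular, $g_G$ is nonincreasing if $G$ is cochordal.
\end{Corollary}

\begin{proof}
Let $w_l$ be the largest size of a set $W$ such that $G[W]$ has an $l$-cocycle. By Lemma~\ref{cocycle} and the Auslander--Buchsbaum formula, $g_G(l)\le n-w_l$. By hypothesis, equality holds for $l=k$. So it suffices to show that $w_{l+1}\ge w_l$ for $l<\nu(G)$.

Choose $W$ attaining $w_l$. If $\nu(W)>l$, apply Theorem~\ref{main} to $G[W]$. If $\nu(W)=l$, add vertices to $W$ until the matching number is $l+1$, and discard the isolated ones. The resulting set $W'$ contains $W$, and $G[W']$ has an $(l+1)$-cocycle by \cite[Corollary 3.5]{EHHS}.

For cochordal $G$, every $I(G)^{[k]}$ has a linear resolution by \cite[Corollary 3.2]{EHHS}.
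\end{proof}

\begin{Example}
Theorem~\ref{main} fails in degree three, as the following variation on the example of \cite{SF} shows. For $n\ge7$ let
\[
I=x_1x_2(x_3,\ldots,x_n)+(x_1x_3x_4,\,x_2x_5x_6).
\]
Since $(x_3,\ldots,x_n)$ is a minimal prime, $S/I$ has the minimum depth $2$. But $I^{[2]}=(x_1\cdots x_6)$, so the normalized depth at $k=2$ is $n-6$.
\end{Example}

\section{Bounds for the normalized depth function}\label{sec3}

In this section we prove a lower bound for $g_G$, a lemma that produces upper bounds, and the inequality $g_G(2)\le g_G(1)$. For $U\subseteq V$ we write $\Delta^U=\Ind(G-N[U])$.

Let $A,B\subseteq V$, where $G[B]$ has no isolated vertices. Let $C_{A,B}$ be spanned by those $[A,\ba,X]$ for which $B$ is the set of non-isolated vertices of $G[T]$, $T$ being the body. This set can only grow along $d$. So the $C_{A,B}$ are the subquotients of a filtration of $C(G)$.

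\begin{Lemma}\label{pieces}
The cohomology of $C_{A,B}$ is $\bigoplus_j H(\Omega(B))\otimes h^j(\Delta^B)$, where the level is raised by $|A|$ and the weight by $j$. If it is nonzero in level $r$ and weight $w$, then $\mu(B)\le r$ and $h^j(\Delta^B)\neq0$ for some $j\le w-\sigma(B)$.
\end{Lemma}

\begin{proof}
The body is $B\cup F$ with $F\in\Delta^B$, and the differential does not change the exponents $a_z$ with $z\notin B$. A summand on which such an $a_z$ is positive is the mapping cone of the isomorphism $\bar e_z$. The remaining summand is the tensor product of $\Omega(B)$ and the cochain complex of $\Delta^B$. Now use Lemma~\ref{omega}(a).
\end{proof}

For $F\subseteq V$, let $R_F\subseteq R(G)$ be the subcomplex spanned by the $e_X$ with $X\supseteq F$. By the \emph{size} of $e_X$ we mean $|X|$, which is the sum of its level and its weight.

\begin{Lemma}\label{star}
Let $F\in\Gamma_{r+1}(G)$, let $v\notin F$, and let $\Sigma$ be the link of $F$ in $\Gamma_{r+1}(G)$.
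\begin{enumerate}
\item[(a)] If $h^j(\Sigma)\ne0$, then $R_F$ has cohomology in level $r$ and size $|F|+j$.
\item[(b)] Let $\omega\in R_F$ be a cocycle. If $\bar\iota_v\omega$ has level $r$ and size $|F|+j$ and is not a coboundary in $R_F$, then $h^j(\Sigma)\ne0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $P$ be spanned by the $e_X$ with $X\supseteq F$, $\nu(X)=r$ and $\nu(X\cup\{v\})=r+1$. This is the cochain complex of $\Sigma$ relative to the closed star of $v$, which is a cone or void. So the inclusion of $P$ into the cochain complex of $\Sigma$ is a quasi-isomorphism. It factors through the level $r$ part of $R_F$, which gives (a). Part (b) holds because $\bar\iota_v\omega\in P$.
\end{proof}

\begin{Proposition}\label{lower}
For $1\le k\le\nu(G)$,
\[
g_G(k)\ge\min\{\sigma(B)+\depth\Delta^B: B\subseteq V,\ \mu(B)\le k-1\}-k.
\]
\end{Proposition}

\begin{proof}
By \eqref{hoch}, there are $W\neq\emptyset$ and $i$ with $h^i(\Gamma_k(G[W]))\ne0$ and
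\[
\depth\Gamma_k(G)=|V\setminus W|+i.
\]
By Lemmas~\ref{star}(a) and~\ref{koszul}, $C(G[W])$ has cohomology in level $k-1$ and weight $i-k+1$. Lemma~\ref{pieces} gives $B\subseteq W$ and $j$ with $\mu(B)\le k-1$, with $\sigma(B)+j\le i-k+1$, and with $h^j\neq0$ for the restriction of $\Delta^B$ to $W$. By \eqref{hoch}, $\depth\Delta^B\le|V\setminus W|+j$. Combining these inequalities gives the claim.
\end{proof}

Upper bounds come from products. Let $V=V_1\sqcup\dots\sqcup V_c$. Define $\bigotimes_iR(G[V_i])\to R(G)$ by
\[
e_{X_1}\otimes\dots\otimes e_{X_c}\longmapsto
\begin{cases}e_{X_1}\wedge\dots\wedge e_{X_c}&\text{if }\nu(\bigcup X_i)=\sum\nu(X_i),\\0&\text{otherwise.}\end{cases}
\]
Since $\df$ is subadditive, this is the associated graded map of the wedge product for the filtration by $\df$. So it commutes with all $\bar e_v$ and $\bar\iota_v$. It preserves level and weight, and it extends to a chain map $\bigotimes_iC(G[V_i])\to C(G)$ compatible with $\pi$. We call both maps the \emph{product}.

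\begin{Lemma}\label{product}
Let $F$ be an independent set and $L=G-N[F]$. Let $f$ be the largest size of a matching between $F$ and $N(F)$. Let $V(L)=V_1\sqcup\dots\sqcup V_c$, and for each $i$ let $v_i\in V_i$ and let $\omega_i\in R(G[V_i])$ be a cocycle, homogeneous in level and size. Suppose that the product of the $\bar\iota_{v_i}\omega_i$ is a nonzero cohomology class of $R(L)$ of level $r$ and size $q$. Then
\[
\depth\Gamma_{r+j+1}(G)\le|F|+q+j\qquad\text{for }0\le j<c+f.
\]
\textup{(}If $L$ is empty, we take $c=r=q=0$.\textup{)}
\end{Lemma}

\begin{proof}
Partition $N(F)$ into sets $W_z\subseteq N(z)$, $z\in F$, of which $f$ are nonempty. In $R(G[\{z\}\cup W_z])$ we have the cocycle $e_z$. If $W_z\neq\emptyset$, we also have the cocycle $\omega_z=\sum_{w\in W_z}e_w\wedge e_z$, and $\bar\iota_w\omega_z=e_z$ for $w\in W_z$.

Let $\eta\in R_F$ be the product of all $e_z$ and all $\bar\iota_{v_i}\omega_i$. Discarding the sets that meet $N(F)$ maps $R_F$ onto a copy of $R(L)$, and it maps $\eta$ to the given class. So $\eta$ is not a coboundary in $R_F$.

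Replace $j+1$ factors of $\eta$ by the corresponding $\omega_z$ or $\omega_i$. This gives a cocycle $\omega\in R_F$, which is sent to $\pm\eta$ by $j+1$ operators $\bar\iota_v$ with $v\notin F$. These operators anticommute with $\delta$. So, for any one of them, $\bar\iota_v\omega$ is not a coboundary in $R_F$. It has level $r+j$ and size $|F|+q+j$. Now apply Lemma~\ref{star}(b) and \eqref{hoch}.
\end{proof}

\begin{Theorem}\label{first}
If $\nu(G)\ge2$, then $g_G(2)\le g_G(1)$.
\end{Theorem}

\begin{proof}
Let $\Delta=\Ind G$, $\Gamma=\Gamma_2(G)$ and $t=\depth\Delta$. By Theorem~\ref{main} we may assume $t\ge2$. Suppose, for a contradiction, that $\depth\Gamma\ge t+3$.

\emph{Step 1. If $F\ne\emptyset$ is independent and $h^q(\Delta^F)\ne0$, then $|F|+q\ge t+2$.}
It suffices to show that $\depth\Gamma\le|F|+q+1$. We use Lemma~\ref{product} with $j=1$; note that $f\geq1$.

Suppose that $L=G-N[F]$ has a vertex $v$. Represent a nonzero class of $h^q(\Delta^F)$ by a cocycle $h$ that vanishes on the closed star of $v$. Its coboundary $\omega_1$ in the full simplex on $V(L)$ is a cocycle of $R(L)$ of level one, and $\bar\iota_v\omega_1=h$. So the lemma applies with $c=1$.

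If $L$ is empty, then $f\ge2$, and the lemma applies with $c=0$. Indeed, if $f=1$, then $F$ or $N(F)$ consists of one vertex adjacent to all other vertices of $G$, and then $t=1$.

By Step 1 and \eqref{hoch}, we have $h^t(\Delta)\ne0$, and $h^{t-1}(\Delta^{\{u\}})=0$ for each vertex $u$.

\emph{Step 2. If $B$ is a triangle or an edge, then $h^{t-1}(\Delta^B)=0$.}
For a triangle, $\Delta^B=\lk_\Gamma B$, and the claim follows from \eqref{hoch}. For $B=\{u,v\}$ we have $\lk_\Gamma B=\Sigma\cup\Delta^{\{v\}}$. Here $\Sigma$ is the union of $\Delta^{\{u\}}$ and the cones $w*\Delta^{\{u,v,w\}}$ over the common neighbors $w$ of $u$ and $v$. Moreover, $\Sigma\cap\Delta^{\{v\}}=\Delta^B$. Consider the Mayer--Vietoris sequence
\[
h^{t-1}(\Sigma)\oplus h^{t-1}(\Delta^{\{v\}})\to h^{t-1}(\Delta^B)\to h^t(\lk_\Gamma B)=0.
\]
The first map is zero, because $h^{t-1}(\Delta^{\{v\}})=0$ and the restriction from $\Sigma$ factors through $h^{t-1}(\Delta^{\{u\}})=0$. This proves Step 2.

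\emph{Step 3.} Consider the level one part of $C(G)$. It has the subcomplex given by $A=\emptyset$, and the quotient consists of $n$ copies of the cochain complex of $\Delta$. In the subcomplex, $C_{\emptyset,B}$ can have cohomology only if $B\ne\emptyset$ and $\mu(B)\le1$, that is, only if $B$ is an edge or a triangle. For these $B$, the level one cohomology of $\Omega(B)$ has weight two by Lemma~\ref{omega}. By Lemma~\ref{pieces} and Step 2, the subcomplex has no cohomology in weight $t+1$.

Hence the cohomology $M$ of $R(G)$ in level one and weight $t$ maps onto $h^t(\Delta)^n$. On the other hand, the pair $(\Gamma,\Delta)$ gives an exact sequence
\[
h^t(\Delta)\to M\to h^{t+1}(\Gamma)=0.
\]
Since $h^t(\Delta)\neq0$ and $n\geq2$, this is a contradiction.
\end{proof}

\section{Chordal graphs and whiskered graphs}\label{sec4}

In this section we show that the bound of Proposition~\ref{lower} is attained for a large class of graphs. Let $i(H)$ be the least size of an independent dominating set of $H$, that is, of a facet of $\Ind H$.

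\begin{Theorem}\label{formula}
Suppose that $\depth\Delta^U=i(G-N[U])$ for every $U\subseteq V$. Then $g_G(k)=\max\{0,s_k-k\}$ for $1\le k\le\nu(G)$, where
\[
s_k=\min\{\sigma(D): D\text{ is a dominating set of }G,\ \mu(D)\le k-1\}.
\]
In particular, $g_G(k+1)\le\max\{0,g_G(k)-1\}$.
\end{Theorem}

\begin{proof}
Adding a smallest facet of $\Delta^U$ to $U$ gives a dominating set with the same value of $\mu$. Hence
\begin{equation}\label{opt}
\sigma(U)+\depth\Delta^U\ge s_k\qquad\text{whenever }\mu(U)\le k-1.
\end{equation}
Proposition~\ref{lower} now gives $g_G(k)\ge s_k-k$.

For the upper bound, let $D$ attain $s_k$. Let $F$ be the set of isolated vertices of $G[D]$, and let $B_1,\ldots,B_c$ be the components of $B=D\setminus F$. Let $L$ and $f$ be as in Lemma~\ref{product}, and put $j=k-1-\mu(B)\geq0$.

Suppose first that $j\ge c+f$. By K\H{o}nig's theorem there is $F'\subseteq F$ with $|F\setminus F'|+|N(F')|=f$. The set $D'=B\cup(F\setminus F')\cup N(F')$ is dominating. By \eqref{subadd}, $\sigma(D')\le\mu(B)+c+f<k$. So $g_G(k)=0$ by Theorem~\ref{dominating}.

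Now let $j<c+f$. We construct the cocycles needed in Lemma~\ref{product}. Since $B$ dominates $L$, there is a partition of $V(L)$ into sets $V_i$ with $B_i\subseteq V_i\subseteq N[B_i]$.

By Lemma~\ref{omega}(b), $\Omega(B_i)$ has a nonzero class of level $\mu(B_i)$ and weight $\mu(B_i)+1$. Consider the subcomplex of $C(G[V_i])$ spanned by the $[\emptyset,\ba,X]$ whose body contains $B_i$. It has $\Omega(B_i)$ as a quotient. The kernel is filtered by complexes $\Omega(T)$ with $G[T]$ connected, so by Lemma~\ref{omega}(b) it has no cohomology in level $\mu(B_i)$ and weight $\mu(B_i)+2$. Hence the class lifts to a cocycle $\eta_i$ of this subcomplex.

Let $\eta\in C(L)$ be the product of the $\eta_i$. We claim that it is not a coboundary. It lies in the subcomplex $C'$ spanned by the $[\emptyset,\ba,X]$ whose body contains $B$, and its class in the quotient $\Omega(B)=\bigotimes_i\Omega(B_i)$ of $C'$ is nonzero. If $\eta$ were a coboundary in $C(L)$, then $C(L)/C'$ would have cohomology in level $\mu(B)$ and weight $\sigma(B)-1$. This quotient is filtered by complexes $C_{A,B'}$ of $L$. Lemma~\ref{pieces} and \eqref{hoch} would then give $B'\subseteq V(L)$ with
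\[
\mu(B')\le\mu(B),\qquad\sigma(B')+\depth\Delta^{B'\cup F}<\sigma(B).
\]
This contradicts \eqref{opt} for $U=B'\cup F$, and the claim follows.

On the part $A=\emptyset$ of $C(G[V_i])$, consider the operator $\sum_{v\in V_i}(e_v\wedge{}+y_v\iota_v)$. Its square is $\sum_{v\in V_i}y_v$. It equals $d+d'$, where $d'$ lowers $\df X$, so $dd'+d'd=\sum_{v\in V_i}y_v$. Therefore
\[
\tilde\omega_i=\sum_{v\in V_i}u_v\eta_i-d'\eta_i
\]
is a cocycle, and $\kappa_v\tilde\omega_i=\eta_i$ for all $v\in V_i$. Put $\omega_i=\pi(\tilde\omega_i)$ and choose any $v_i\in V_i$. By Lemma~\ref{koszul}, $\bar\iota_{v_i}\omega_i$ is cohomologous to $-\pi(\eta_i)$.

So the product of the $\bar\iota_{v_i}\omega_i$ is a nonzero class of $R(L)$, of level $\mu(B)$ and size $\mu(B)+\sigma(B)$. Lemma~\ref{product} gives
\[
\depth\Gamma_k(G)\le|F|+\mu(B)+\sigma(B)+j=s_k+k-1,
\]
that is, $g_G(k)\le s_k-k$. The last assertion of the theorem holds because $s_{k+1}\le s_k$.
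\end{proof}

\begin{Corollary}\label{classes}
The conclusions of Theorem~\ref{formula} hold, over every field, if $G$ is chordal or whiskered.
\end{Corollary}

\begin{proof}
The depth of a sequentially Cohen--Macaulay complex is the least size of a facet \cite{Fa}. So it suffices to show that each $G-N[U]$ is sequentially Cohen--Macaulay.

If $G$ is chordal, then so is $G-N[U]$, and chordal graphs are sequentially Cohen--Macaulay by \cite{FVT}. If $G$ is whiskered, an attached leaf lies in $N[U]$ only if its neighbor does. So $G-N[U]$ is a whiskered graph together with some isolated vertices. It is obtained by adding whiskers at a vertex cover of a graph, and hence it is sequentially Cohen--Macaulay by \cite{FH}.
\end{proof}

\begin{Example}
(a) Let $G$ be the complete graph $K_s$ with $a_i$ leaves attached to the vertex $i$, where $1\le a_1\le\dots\le a_s$. A dominating set contains a set $J$ of vertices of $K_s$ together with all leaves at the other vertices. Further leaves only increase $\sigma$ and $\mu$. For $J\neq\emptyset$ we have $\mu(J)=\lfloor|J|/2\rfloor$ and $\sigma(J)=\mu(J)+1$, so it is best to take $|J|=\min\{s,2k-1\}$. We obtain
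\[
g_G(k)=a_1+\dots+a_{s-2k+1}\quad\text{for }2k\le s,
\]
and $g_G(k)=0$ otherwise. This sharpens \cite[Theorem 3.6]{EHHS} and agrees with the values computed in \cite[Example 3.7]{EHHS}.

(b) Strict decrease fails for general graphs, and Theorem~\ref{first} is sharp. For the $7$-cycle, $\depth S/I(G)=2$, so $g_G(2)\le g_G(1)=1$. Up to rotation, the matchable sets of size four are $\{1,2,3,4\}$ and $\{1,2,4,5\}$. Suppose that $\omega$ is supported on such sets and $\eps\wedge\omega=0$. The coefficient of $e_{\{1,2,3,4,6\}}$ in $\eps\wedge\omega$ excludes the first type from the support. The coefficient of $e_{\{1,2,3,4,5\}}$ then excludes the second. So there is no $2$-cocycle, and $g_G(2)=1$.
\end{Example}

\end{document}
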